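\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Household wealth on arbitrary horizons]{Existence theory on arbitrary time horizons for a mean field games model of household wealth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
We consider the model of household wealth of Achdou, Buera, Lasry, Lions, and Moll, and the
relaxation of it which Ambrose solved on short time horizons. We remove the restriction on the
horizon, assuming neither smallness nor concavity of the terminal data. Shocks may then form,
and we construct solutions which continue through them with a bounded density and a bounded
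interest rate. We give a necessary and sufficient condition for the relaxed problem to be
solvable for all terminal data in Ambrose's class. We also show that the original problem can
always be solved after the terminal datum is multiplied by a suitable constant. Solutions with
smooth data are smooth when the terminal utility is concave. They are unique, even in the
presence of shocks, when initial wealth is sufficiently dispersed. Examples show that neither
smoothness nor uniqueness holds in general.
\end{abstract}

\maketitle

\section{Introduction}

Achdou, Buera, Lasry, Lions, and Moll \cite{ABLLM} proposed a system of partial differential
equations for a population of households which have wealth $a$ and random income $z,$ and which
borrow from and lend to one another at an interest rate $r(t).$ It is a continuous-time form of
the economy of Huggett \cite{huggett}, and a mean field game in the sense of \cite{HMC},
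\cite{LL}. With $L=\frac12\sigma^{2}(z)\partial_{zz}+\mu(z)\partial_{z},$ and with $L^{*}$ its
formal adjoint, the value function $v$ and the density of households $g$ satisfy
\begin{gather}
\partial_{t}v+Lv+(z+r(t)a)\partial_{a}v+H(\partial_{a}v)-\rho v=0,\label{vEq}\\
\partial_{t}g-L^{*}g+\partial_{a}\big((z+r(t)a+H'(\partial_{a}v))g\big)=0.\label{gEq}
\end{gather}
Here $\rho$ is the discount rate, and $H(k)=\max_{c>0}(u(c)-ck)$ for a utility function $u.$ One
prescribes $g$ at time $0$ and $\partial_{a}v$ at time $T.$ The \emph{original problem} is to
find $r$ so that debts and savings balance, that is,
\begin{equation}\nonumber
\mathcal{C}(t):=\iint ag\ dadz=0.
\end{equation}

Ambrose \cite{ambrose} observed that $\mathcal{C}'=r\mathcal{C}+\mathcal{Q},$ where
\begin{equation}\nonumber
\mathcal{Q}(t):=\iint\big(z+H'(\partial_{a}v)\big)g\ dadz,
\end{equation}
and introduced the \emph{relaxed problem}, which asks only that $\mathcal{Q}$ be constant. His
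data are $g_{0}\in H^{s}$ and $\partial_{a}v(T)=y_{T}+w_{\infty}>0,$ where $s\geq4,$
$w_{\infty}$ is a constant, $y_{T}\in H^{s+1},$ and $g_{0}$ and $y_{T}$ have compact support. He
proved that the relaxed problem has a unique strong solution when $T$ is small. He deduced that
the original problem is not solvable for all data, and raised the question of finding terminal
data for which it is solvable on a given horizon.

Much of the other work on this model concerns stationary solutions; see \cite{AHLLM},
\cite{AT}. In the time-dependent case, Ndiaye \cite{ndiaye} has recently treated two income
states, power utility, and a borrowing limit. He obtains equilibria on every horizon when bonds
are in sufficiently large positive supply, and gives examples of nonexistence when the supply is
zero. The terminal utility there is a concave stationary value function, whereas the terminal
utility in \cite{ambrose} is concave only if $y_{T}=0.$ Market clearing also determines a price
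in the models of \cite{ABGG}, \cite{GS}, where Lipschitz prices are found by vanishing viscosity.
In those models the price multiplies the control rather than the state.

We treat every horizon $T,$ for a class of data containing that of \cite{ambrose}. Let $m(t)$ be
the mean income, which does not depend on the solution, and let
\begin{equation}\nonumber
m_{*}=\min_{[0,T]}m,\qquad \Delta=m(T)-m_{*},\qquad I=(u')^{-1}.
\end{equation}
We prove that the relaxed problem has a solution for every $y_{T}$ if and only if either
$\Delta=0,$ or else $I(w_{\infty})>\Delta$ and
\begin{equation}\label{star}
m(0)=m_{*}\qquad\text{or}\qquad\int_{0}^{T}u'(m(t)-m_{*})\ dt=\infty.
\end{equation}
For $u(c)=\sqrt{c}$ or $u(c)=\log c,$ for instance, the criterion is simply
$I(w_{\infty})>\Delta.$ The original problem needs no such condition: every terminal datum has a
positive multiple for which it is solvable.

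One would like these solutions to be strong and unique, as they are for small $T.$ We show that
both properties fail in general, and we prove each of them under hypotheses which allow any $T.$
The loss of regularity is the main difficulty in the existence proof. The formula for $r$
contains the integral of $\sigma^{2}(\partial_{z}\partial_{a}v)^{2}g,$ and this must be
controlled at each time although $\partial_{a}v$ may develop shocks. We bound it by a total
variation of $\partial_{a}v$ in time, which in turn depends only on the \emph{future} of $r.$
The result is a linear Volterra inequality, which closes on any horizon.

Several of our tools are classical. We use the one-sided condition and the duality argument of
Oleinik \cite{oleinik}, and $BV$ estimates in the manner of Vol'pert and Hudjaev \cite{VH}. As in
first-order mean field games \cite{LL}, a one-sided bound on the second derivative of $v$ gives a
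bound on the density. Uniqueness of nonnegative densities for expansive velocity fields is
studied by Lions and Seeger \cite{LS}; we prove a quantitative version suited to our equation.

Section \ref{formulation} changes variables and defines solutions. Sections \ref{viscous} and
\ref{limit} solve the equations for a given interest rate, by adding viscosity in the wealth
variable and then removing it. Section \ref{rate} determines the interest rate and contains our
main results, Theorem \ref{main} on existence and Theorem \ref{sharp} on its sharpness.
Regularity and uniqueness are the subjects of Theorem \ref{smooth} in Section \ref{regularity}
and Theorem \ref{unique} in Section \ref{uniqueness}, each followed by a counterexample. We close
with some remarks in Section \ref{discussion}.

\section{Formulation}\label{formulation}

Let $J=[z_{\min},z_{\max}]$ with $z_{\min}>0,$ let $\Omega=\mathbb{R}\times J,$ and let
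$\rho\geq0.$ Integrals with no stated domain or variable are over $\Omega.$ As in \cite{ambrose},
$\sigma$ and $\mu$ are smooth and vanish at both ends of $J,$ and $u$ is smooth on $(0,\infty),$
with $u''<0$ and with $u'$ having range $(0,\infty).$ Thus $H'=-I$ and $I'<0.$

Throughout, $g_{0}$ is a bounded probability density with compact support in $\Omega,$ and $w_{T}$
is a function in $C^{2}(\Omega)$ with bounded first and second derivatives such that
\begin{equation}\nonumber
0<w_{-}\leq w_{T}\leq w_{+},\qquad \partial_{a}w_{T}\geq-\Lambda,\qquad
V:=\sup_{z\in J}\int_{\mathbb{R}}|\partial_{a}w_{T}|\ da<\infty,
\end{equation}
for constants $w_{\pm}$ and $\Lambda\geq0.$ The data of \cite{ambrose} satisfy these conditions,
by Sobolev embedding. We set
\begin{equation}\nonumber
\Gamma=\sup_{\Omega}\,(1+|a|)g_{0}(a,z).
\end{equation}
Let $(A_{0},Z_{0})$ have density $g_{0},$ and let $dZ=\mu(Z)dt+\sigma(Z)d\beta$ for an independent
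Brownian motion $\beta.$ Then $Z$ stays in $J.$ The mean income is $m(t)=\E Z_{t},$ and
$m'=\E\mu(Z_{t})$ and $m''=\E L\mu(Z_{t})$ are bounded.

We work with $w=\partial_{a}v,$ with terminal condition $w(T)=\lambda w_{T}$ for a constant
$\lambda>0.$ Following \cite{ambrose}, we encode the interest rate by the solution of
$f'=(\rho-r)f,$ $f(T)=\lambda.$ Bounded rates $r$ correspond to positive Lipschitz functions $f.$
We remove the term $ra$ by compounding wealth to time $T$ (compare the deflated wealth in
\cite{ndiaye}):
\begin{gather*}
p(t)=\exp\int_{t}^{T}r\ ds=\frac{f(t)}{f(T)}e^{\rho(T-t)},\qquad x=p(t)a,\\
w(t,a,z)=f(t)W(t,x,z),\qquad g(t,a,z)=p(t)G(t,x,z).
\end{gather*}
Define $F(t,z,k)=p\,(zk+H(fk)/f)$ and $B=\partial_{k}F=p\,(z-I(fk)),$ and note that
$\partial_{k}B>0.$ The $a$-derivative of \eqref{vEq}, and equation \eqref{gEq}, become
\begin{align}
&\partial_{t}W+LW+\partial_{x}\big(F(t,z,W)\big)=0,&&W(T)=w_{T},\label{WEq}\\
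&\partial_{t}G-L^{*}G+\partial_{x}\big(B(t,z,W)G\big)=0,&&G(0,x,z)=\frac{g_{0}(x/p(0),z)}{p(0)}.
\label{GEq}
\end{align}

\begin{definition}
Let $f$ be positive and Lipschitz on $[0,T].$ A pair $(W,G)$ is a \emph{solution for $f$} if
\eqref{WEq} and \eqref{GEq} hold in the sense of distributions and:
\begin{itemize}
\item $W\in C([0,T];L^{1}_{loc}(\Omega))$ lies between two positive constants, and the
distribution $\partial_{x}W$ is bounded below;
\item $G$ is nonnegative, bounded, compactly supported, and weakly continuous in time.
\end{itemize}
The triple $(f,W,G)$ \emph{solves the relaxed problem with terminal datum $f(T)w_{T}$} if, in
addition, $\mathcal{Q}=\int(z-I(fW))G$ is constant in time.
\end{definition}

The lower bound on $\partial_{x}W$ is Oleinik's entropy condition; it says that $v$ is semiconvex
in wealth. The strong solutions of \cite{ambrose} are solutions in this sense.

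Test functions need not vanish on $\partial J.$ Indeed, a cutoff at distance $\alpha$ from
$\partial J$ produces errors which are bounded and supported in strips of width $O(\alpha),$
because $\sigma^{2}=O(\alpha^{2})$ and $(\sigma^{2})',\mu=O(\alpha)$ there. Testing \eqref{GEq}
with solutions of $\partial_{t}\varphi+L\varphi=0$ shows that the $z$-marginal of $G(t)$ is the
law of $Z_{t}.$ Testing with $x$ gives $(p\mathcal{C})'=p\mathcal{Q}.$ The original problem is
therefore solved exactly when $\mathcal{C}(0)=0$ and $\mathcal{Q}\equiv0.$

We will use two standard facts about operators
\begin{equation}\nonumber
\mathcal{A}=\ep\partial_{xx}+\tfrac12\sigma^{2}\partial_{zz}+b\,\partial_{x}+\nu(z)\partial_{z}+c,
\qquad 0\leq\ep\leq1,
\end{equation}
where $\nu$ is smooth and vanishes on $\partial J,$ and where $b$ and $c$ are continuous in $t$ and
bounded along with all their spatial derivatives. The associated diffusion never leaves $\Omega.$
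First, It\^{o}'s formula gives the maximum principle without boundary conditions: if $\varphi$ and
its derivatives are bounded, $\partial_{t}\varphi+\mathcal{A}\varphi\geq0,$ and $\varphi(T)\leq0,$
then $\varphi\leq0.$ Second, if $\varphi(T)$ is bounded along with all its derivatives, then the
Feynman--Kac formula gives a solution of $\partial_{t}\varphi+\mathcal{A}\varphi=0$ with the same
spatial regularity \cite[Chapter 2]{krylov}. After reversing time, both facts apply to forward
equations involving $L^{*}.$

\section{Existence and bounds for the viscous problem}\label{viscous}

In this section and the next, $f$ is a given Lipschitz function with $0<f_{-}\leq f\leq f_{+}.$ We
write $C$ for constants depending only on $u,\sigma,\mu,\rho,J,$ on $w_{\pm},f_{\pm},\Lambda,$ and
on an upper bound for $T.$ Constants $C_{*}$ may also depend on $g_{0},$ $V,$ and
$\|w_{T}\|_{C^{2}}.$ Neither kind depends on $f'$ or on the viscosity.

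For the viscous problem, we replace $k$ in the formula for $B$ by a smooth nondecreasing function
of $k$ which equals $k$ on $[w_{-},w_{+}]$ and is constant outside $[w_{-}/2,2w_{+}].$ We modify
$F$ accordingly. Then $|B|\leq C$ and $0\leq\partial_{k}B\leq C$ for all $k.$ For $\ep\in(0,1],$
let $w_{T}^{\ep}$ be obtained from $w_{T}$ by contracting the $z$ variable slightly toward the
center of $J$ and mollifying. This preserves all our bounds, and $w_{T}^{\ep}\rightarrow w_{T}$
uniformly. With $L_{\ep}=L+\ep\partial_{xx},$ we consider
\begin{equation}\label{WVisc}
\partial_{t}W^{\ep}+L_{\ep}W^{\ep}+B(t,z,W^{\ep})\partial_{x}W^{\ep}=0,\qquad
W^{\ep}(T)=w_{T}^{\ep}.
\end{equation}

\begin{lemma}
Problem \eqref{WVisc} has a solution with bounded spatial derivatives of all orders. The function
$\partial_{t}W^{\ep}$ and its spatial derivatives are Lipschitz in time.
\end{lemma}

\begin{proof}
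The operators $U(t)=e^{tL}e^{\ep t\partial_{xx}}$ are bounded on each $C^{j}_{b}(\Omega),$ and the
heat kernel gives $\|\partial_{x}U(t)\varphi\|_{C^{j}}\leq c_{j,\ep}t^{-1/2}\|\varphi\|_{C^{j}}$
for $t\leq T.$ As $F$ is globally Lipschitz in $k,$ the Picard iterates for
\begin{equation}\nonumber
W(t)=U(T-t)w_{T}^{\ep}+\int_{t}^{T}\partial_{x}U(s-t)F(s,\cdot,W(s))\ ds
\end{equation}
converge uniformly on $[0,T]\times\Omega.$ Once they are bounded in $C^{j-1},$ they satisfy
$\|F(s,\cdot,W)\|_{C^{j}}\leq c(1+\|W\|_{C^{j}}),$ and Gronwall's inequality with kernel
$t^{-1/2}$ bounds them in $C^{j}.$ The regularity in time follows from the equation.
\end{proof}

With a further independent Brownian motion $\tilde{\beta},$ let $X$ solve
\begin{equation}\label{XEq}
X_{t}=p(0)A_{0}+\int_{0}^{t}p(s)\Big(Z_{s}-I\big(f(s)W^{\ep}(s,X_{s},Z_{s})\big)\Big)ds
+\sqrt{2\ep}\,\tilde{\beta}_{t}.
\end{equation}
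The maximum principle gives $w_{-}\leq W^{\ep}\leq w_{+},$ so the drift here is
$B(s,Z_{s},W^{\ep}).$ Let $G^{\ep}(t)$ be the law of $(X_{t},Z_{t}).$ It solves \eqref{GEq} with
$W^{\ep}$ and $L_{\ep}^{*}$ in place of $W$ and $L^{*}.$

\subsection{Uniform bounds}
For $1\leq n<\infty$ let $\omega_{n}(x)=1/\cosh(x/n),$ so that
$|\omega_{n}'|,|\omega_{n}''|\leq\omega_{n}/n.$ Let $\omega_{\infty}=1,$ and set
\begin{equation}\nonumber
[\varphi]_{n}=\sup_{z\in J}\int_{\mathbb{R}}|\varphi|\,\omega_{n}\ dx.
\end{equation}

\begin{lemma}\label{L1}
Let $\ep,$ $b,$ and $\nu$ be as in $\mathcal{A},$ and let $c=c(z)$ be smooth. Suppose that
$\varphi$ has bounded spatial derivatives, is Lipschitz in time, and satisfies
\begin{equation}\nonumber
\partial_{t}\varphi+\ep\partial_{xx}\varphi+\tfrac12\sigma^{2}\partial_{zz}\varphi
+\nu\partial_{z}\varphi+c\varphi+\partial_{x}(b\varphi)=h.
\end{equation}
Then for $1\leq n\leq\infty,$ with $\gamma=\sup|c|+(1+\sup|b|)/n,$
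\begin{equation}\nonumber
[\varphi(t)]_{n}\leq e^{\gamma(T-t)}\Big([\varphi(T)]_{n}+\int_{t}^{T}[h(s)]_{n}\ ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $n<\infty$ and $\psi=(\varphi^{2}+\alpha^{2})^{1/2}.$ By convexity,
\begin{equation}\nonumber
\partial_{t}\psi+\ep\partial_{xx}\psi+\tfrac12\sigma^{2}\partial_{zz}\psi+\nu\partial_{z}\psi
+\partial_{x}(b\psi)\geq-|h|-|c|\psi-\alpha|\partial_{x}b|.
\end{equation}
Hence $\Psi(t,z)=\int_{\mathbb{R}}\psi\omega_{n}\,dx$ satisfies
\begin{equation}\nonumber
\partial_{t}\Psi+\tfrac12\sigma^{2}\partial_{zz}\Psi+\nu\partial_{z}\Psi+\gamma\Psi
\geq-[h]_{n}-O(\alpha).
\end{equation}
We apply the maximum principle and let $\alpha\rightarrow0.$ The case $n=\infty$ follows by
monotone convergence.
\end{proof}

The dependence of our bounds on $f'$ is expressed through
\begin{equation}\nonumber
N(t)=1+\int_{t}^{T}|f'(s)|\ ds.
\end{equation}
Norms of a function $\Phi(k)$ are always taken on $[w_{-},w_{+}].$

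\begin{theorem}\label{bounds}
For all $\ep\in(0,1],$ all $t\in[0,T],$ and all $\Phi\in C^{2},$
\begin{gather}
w_{-}\leq W^{\ep}\leq w_{+},\qquad\partial_{x}W^{\ep}\geq-\Lambda,\qquad
[\partial_{x}W^{\ep}]_{\infty}\leq V,\label{b1}\\
G^{\ep}\leq C\Gamma,\qquad G^{\ep}\leq C_{*}\omega_{1},\label{b2}\\
[\partial_{z}W^{\ep}]_{1}\leq C_{*},\qquad[\partial_{t}W^{\ep}(t)]_{1}\leq C_{*}N(t),\label{b3}\\
\Big|\frac{d}{dt}\int\Phi(W^{\ep})G^{\ep}\Big|\leq C_{*}\|\Phi''\|_{\infty}N(t).\label{b4}
\end{gather}
\end{theorem}

\begin{proof}
We drop the superscript and write $b=B(t,z,W).$ The function $\varphi=\partial_{x}W$ satisfies
\begin{equation}\label{riccati}
\partial_{t}\varphi+L_{\ep}\varphi+b\,\partial_{x}\varphi+(\partial_{k}B)\varphi^{2}=0.
\end{equation}
Since $\partial_{k}B\geq0,$ the maximum principle gives $\varphi\geq-\Lambda.$ The last two terms
are $\partial_{x}(b\varphi),$ so Lemma \ref{L1} with $n=\infty$ completes \eqref{b1}. In
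particular $\partial_{x}b\geq-C.$

Next let $\varphi\geq0$ solve $\partial_{s}\varphi+L_{\ep}\varphi+b\,\partial_{x}\varphi=0$ on
$[0,t],$ with arbitrary smooth data at time $t.$ For finite $n,$
\begin{equation}\nonumber
\frac{d}{ds}\int\varphi\omega_{n}
=\int\varphi\big(-L_{\ep}^{*}\omega_{n}+b\omega_{n}'+\omega_{n}\partial_{x}b\big)
\geq-C\int\varphi\omega_{n}.
\end{equation}
As $\int\varphi(t)G(t)=\int\varphi(0)G(0),$ it follows that
$G(t)\leq C\omega_{n}\sup(G(0)/\omega_{n}).$ Taking $n\rightarrow\infty$ and $n=1$ gives
\eqref{b2}.

Differentiating \eqref{WVisc} in $z$ gives the equation of Lemma \ref{L1} for $\partial_{z}W,$
with $\nu=\sigma\sigma'+\mu,$ $c=\mu',$ and $h=-p\,\partial_{x}W.$ Differentiating in $t$ gives it
for $\partial_{t}W,$ with $\nu=\mu,$ $c=0,$ and $h=-(\partial_{t}B)\partial_{x}W.$ We have
$|\partial_{t}B|\leq C(1+|f'|),$ and $|\partial_{t}W(T)|\leq C_{*}$ by \eqref{WVisc}. Thus
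\eqref{b3} follows from Lemma \ref{L1} and \eqref{b1}.

Finally, set $e=\frac12\sigma^{2}(\partial_{z}W)^{2}+\ep(\partial_{x}W)^{2}.$ Multiplying
\eqref{WVisc} by $W$ gives
\begin{equation}\nonumber
e=\tfrac12L_{\ep}(W^{2})+W\partial_{t}W+bW\partial_{x}W.
\end{equation}
We integrate against $\omega_{1}$ and move $L_{\ep}$ onto the weight. By \eqref{b1} and \eqref{b3},
$\int e\,\omega_{1}\leq C_{*}N(t).$ It\^{o}'s formula and \eqref{WVisc} give
\begin{equation}\label{ito}
\frac{d}{dt}\int\Phi(W)G=\int\Phi''(W)\,e\,G,
\end{equation}
and \eqref{b4} follows from the second bound in \eqref{b2}.
\end{proof}

\section{Passage to the limit}\label{limit}

We now remove the viscosity. We also show that population averages depend on $f$ in a Lipschitz
manner, with a constant that does not involve an upper bound for $\partial_{x}W.$

\begin{theorem}\label{givenRate}
There is exactly one solution $(W,G)$ for $f.$ It is the limit of $(W^{\ep},G^{\ep}),$ and it
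satisfies \eqref{b1}--\eqref{b4} in the sense of distributions. If $f_{1}$ and $f_{2}$ take values
in $[f_{-},f_{+}]$ and $\delta=\|f_{1}-f_{2}\|_{\infty},$ then for all $t$ and all $\Phi\in C^{1},$
\begin{equation}\label{stability}
\Big|\int\Phi(W_{1}(t))G_{1}(t)-\int\Phi(W_{2}(t))G_{2}(t)\Big|
\leq CV\Gamma\|\Phi'\|_{\infty}\,\delta.
\end{equation}
\end{theorem}

\begin{proof}
We begin with existence. By \eqref{b1} and \eqref{b3}, a subsequence of $W^{\ep}$ converges in
$C([0,T];L^{1}_{loc}).$ The functions $t\mapsto\int\varphi G^{\ep}(t)$ are uniformly Lipschitz for
each test function $\varphi.$ By \eqref{b2}, we may then assume that $G^{\ep}(t)$ converges
weak-$*$ for every $t,$ with no loss of mass. The nonlinear terms pass to the limit, since in each
product one factor converges strongly. The bounds pass to the limit as well. Let $A$ be a bound
for $|A_{0}|.$ By \eqref{XEq}, the limit $G$ is supported where
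\begin{equation}\label{support}
|x|\leq p(0)A+z_{\max}\int_{0}^{T}p\ dt+S,\qquad S:=\int_{0}^{T}p\,I(fw_{-})\ dt.
\end{equation}

Next we prove that $W$ is unique. The difference $d$ of two solutions $W$ and $\widetilde{W}$
satisfies $\partial_{t}d+Ld+\partial_{x}(bd)=0,$ where
$b=\int_{0}^{1}B(t,z,\widetilde{W}+sd)\,ds.$ This $b$ is bounded, and $\partial_{x}b$ is bounded
below because $B$ is increasing and Lipschitz in $k.$ Let $b^{j}$ be mollifications of $b,$ which
obey the same bounds. Given $t_{0}$ and $\varphi_{0}\in C_{c}^{\infty}(\Omega),$ solve
\begin{equation}\nonumber
\partial_{t}\varphi-L^{*}\varphi+b^{j}\partial_{x}\varphi=0,\qquad\varphi(t_{0})=\varphi_{0},
\end{equation}
on $[t_{0},T].$ The support of $\varphi$ is bounded uniformly in $j.$ So is
$|\partial_{x}\varphi|,$ by the maximum principle and the lower bound on $\partial_{x}b^{j}.$ Since
$d(T)=0,$
\begin{equation}\nonumber
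\int d(t_{0})\varphi_{0}=\int_{t_{0}}^{T}\!\!\int d\,(b^{j}-b)\,\partial_{x}\varphi
\longrightarrow0.
\end{equation}

We now compare $W_{1}$ and $W_{2},$ working first with the viscous solutions. Choose a constant
$C_{1}$ of type $C$ with $|B_{1}-B_{2}|\leq C_{1}\delta$ and $\partial_{k}B_{i}\leq C_{1}.$ The
difference $W_{1}^{\ep}-W_{2}^{\ep}$ satisfies the equation of Lemma \ref{L1} with $c=0$ and
$h=(B_{2}-B_{1})(t,z,W_{2}^{\ep})\partial_{x}W_{2}^{\ep}.$ Therefore
\begin{equation}\label{WL1}
[W_{1}(t)-W_{2}(t)]_{\infty}\leq CV\delta.
\end{equation}
For a pointwise comparison, let $s(T)=\kappa(T)=0$ and
\begin{equation}\nonumber
s'=-C_{1}(\delta+\kappa),\qquad\kappa'=-2C_{1}\Lambda(\delta+\kappa).
\end{equation}
Then $0\leq s,\kappa\leq C\delta.$ The function
$\overline{W}=W_{1}^{\ep}(t,x+s(t),z)+\kappa(t)$ satisfies
\begin{equation}\nonumber
\partial_{t}\overline{W}+L_{\ep}\overline{W}+B_{2}(\overline{W})\partial_{x}\overline{W}
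=\kappa'+\big(s'+B_{2}(\overline{W})-B_{1}(\overline{W}-\kappa)\big)\partial_{x}\overline{W}.
\end{equation}
The factor in parentheses lies in $[-2C_{1}(\delta+\kappa),0],$ and
$\partial_{x}\overline{W}\geq-\Lambda.$ So the right-hand side is nonpositive, and the maximum
principle gives
\begin{equation}\label{shift}
W_{2}^{\ep}(t,x,z)\leq W_{1}^{\ep}(t,x+s(t),z)+\kappa(t).
\end{equation}
The same holds with the indices exchanged, and in the limit. Put $b_{i}=B_{i}(t,z,W_{i}).$ From
\eqref{shift} and \eqref{b1} we find constants $C_{2}\geq1$ and $C_{3}$ of type $C$ such that,
almost everywhere,
\begin{equation}\label{velocities}
\begin{aligned}
b_{1}(t,x,z)&\leq b_{2}(t,y,z)+C_{3}(y-x)&&\text{if }y-x\geq C_{2}\delta,\\
b_{2}(t,x,z)&\leq b_{2}(t,y,z)+C_{3}(y-x)&&\text{if }y-x\geq0.
\end{aligned}
\end{equation}

We turn to the densities. Let $G_{i}$ be \emph{any} solution for $f_{i}.$ We claim that if
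$\varphi_{0}$ is bounded, measurable, and nondecreasing in $x,$ then for every $t_{0},$
\begin{equation}\label{monotone}
\Big|\int\varphi_{0}\,(G_{1}-G_{2})(t_{0})\Big|\leq C\Gamma\delta\sup|\varphi_{0}|.
\end{equation}
By mollification we may take $\varphi_{0}$ smooth with bounded derivatives. Fix $\ell>C_{2}\delta$
and define
\begin{equation}\nonumber
b(t,x,z)=\frac{1}{\ell}\int_{x-\ell}^{x}b_{2}(t,y,z)\ dy-C_{3}\ell,\qquad
\xi(t)=2\ell e^{2C_{3}(T-t)}.
\end{equation}
Then $b$ is Lipschitz in $x,$ and \eqref{velocities} gives
\begin{equation}\label{sandwich}
b_{1}(t,x-\xi(t),z)+\xi'(t)\leq b(t,x,z)\leq b_{2}(t,x,z).
\end{equation}
The left-hand side is the velocity of the translated density
$\widetilde{G}_{1}=G_{1}(t,x-\xi(t),z).$ Let $b^{j}$ be mollifications of $b,$ and solve
$\partial_{t}\varphi+L\varphi+b^{j}\partial_{x}\varphi=0$ on $[0,t_{0}]$ with
$\varphi(t_{0})=\varphi_{0}.$ Then $|\varphi|\leq\sup|\varphi_{0}|,$ and $\partial_{x}\varphi$ is
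nonnegative and bounded uniformly in $j.$ We test the equations for $\widetilde{G}_{1}$ and
$G_{2}$ with $\varphi$ and use \eqref{sandwich}. As $j\rightarrow\infty,$
\begin{equation}\nonumber
\int\varphi_{0}(G_{1}-G_{2})(t_{0})\leq\int\varphi_{0}(\widetilde{G}_{1}-G_{2})(t_{0})
\leq\int\varphi(0)(\widetilde{G}_{1}-G_{2})(0)+o(1).
\end{equation}
The last integral equals
\begin{equation}\nonumber
\int_{J}\int_{\mathbb{R}}\partial_{x}\varphi(0,y,z)
\int_{(y-\xi(0))/p_{1}(0)}^{y/p_{2}(0)}g_{0}(a,z)\ da\,dy\,dz.
\end{equation}
The innermost integral is at most
$\Gamma\big(\xi(0)/p_{1}(0)+|\log(p_{1}(0)/p_{2}(0))|\big)\leq C\Gamma\ell,$ and
$\int_{\mathbb{R}}\partial_{x}\varphi\,dy\leq2\sup|\varphi_{0}|.$ Letting $\ell$ decrease to
$C_{2}\delta$ and exchanging the indices proves \eqref{monotone}.

Every test function is a difference of two bounded nondecreasing functions. Thus \eqref{monotone}
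with $\delta=0$ shows that $G$ is unique, and so the whole family $(W^{\ep},G^{\ep})$ converges.

It remains to prove \eqref{stability}. By \eqref{b1}, $\Phi(W_{1}^{\ep}(t))$ is a function of $z$
alone plus a difference of two functions which are nondecreasing in $x$ and bounded by
$V\|\Phi'\|_{\infty}.$ The densities $G_{1}$ and $G_{2}$ have the same $z$-marginal. Applying
\eqref{monotone} and letting $\ep\rightarrow0$ gives
\begin{equation}\nonumber
\Big|\int\Phi(W_{1})(G_{1}-G_{2})\Big|\leq CV\Gamma\|\Phi'\|_{\infty}\delta.
\end{equation}
The term $\int(\Phi(W_{1})-\Phi(W_{2}))G_{2}$ has the same bound, by \eqref{b2} and \eqref{WL1}.
\end{proof}

\section{Determining the interest rate}\label{rate}

Given $f$ and its solution $(W,G),$ define
\begin{equation}\nonumber
D_{f}(t,\theta)=\int I(\theta W(t))G(t),\qquad\theta>0.
\end{equation}
Aggregate consumption at time $t$ is $D_{f}(t,f(t)).$ The function $D_{f}$ is strictly decreasing
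in $\theta,$ and $I(\theta w_{+})\leq D_{f}\leq I(\theta w_{-}).$ Since
$\mathcal{Q}=m(t)-D_{f}(t,f(t)),$ the relaxed problem asks that, for some constant $q,$
\begin{equation}\label{clearing}
D_{f}(t,f(t))=\bar{c}_{q}(t):=q+m(t)-m(T),\qquad0\leq t\leq T.
\end{equation}
Consumption is positive, so \eqref{clearing} forces $q>\Delta.$ It also forces
\begin{equation}\label{fBounds}
\frac{u'(\bar{c}_{q}(t))}{w_{+}}\leq f(t)\leq\frac{u'(\bar{c}_{q}(t))}{w_{-}}.
\end{equation}
Under \eqref{clearing}, we have $\mathcal{Q}\equiv0$ exactly when $q=m(T),$ and $f(T)=1$ exactly
when $q=D_{f}(T,1).$ In the latter case $I(w_{+})\leq q\leq I(w_{-}).$

\begin{theorem}\label{main}
Let $g_{0}$ and $w_{T}$ be as in Section \ref{formulation}, and let $T>0$ be arbitrary.
\begin{enumerate}
\item[(i)] For some $\lambda\in[u'(m(T))/w_{+},u'(m(T))/w_{-}]$ there is a solution with terminal
datum $\lambda w_{T}$ and $\mathcal{Q}\equiv0.$ If $\int ag_{0}=0,$ it solves the original problem.
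\item[(ii)] If $I(w_{+})>\Delta,$ then the relaxed problem with terminal datum $w_{T}$ has a
solution.
\item[(iii)] The conclusion of \emph{(ii)} also holds if $w_{T}\rightarrow w_{\infty}$ as
$|a|\rightarrow\infty$ uniformly in $z,$ if $I(w_{\infty})>\Delta,$ and if \eqref{star} holds.
\end{enumerate}
In each case $r\in L^{\infty}(0,T),$ $g$ is a bounded, compactly supported probability density at
each time, and $fw_{-}\leq\partial_{a}v\leq fw_{+}.$
\end{theorem}

\begin{proof}
Fix $q_{1}\geq q_{0}>\Delta,$ and set $f_{-}=u'(q_{1}+z_{\max})/w_{+}$ and
$f_{+}=u'(q_{0}-\Delta)/w_{-}.$ Given a Lipschitz $f$ with values in $[f_{-},f_{+}],$ let $q(f)$ be
the point of $[q_{0},q_{1}]$ nearest to $D_{f}(T,1).$ Define $\tilde{f}$ by
\begin{equation}\nonumber
D_{f}(t,\tilde{f}(t))=\bar{c}_{q(f)}(t).
\end{equation}
As in \eqref{fBounds}, $\tilde{f}$ takes values in $[f_{-},f_{+}].$ For $\theta$ in this interval
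we have $\partial_{\theta}D_{f}\leq-1/C,$ and \eqref{b4} gives
$|\partial_{t}D_{f}|\leq C_{*}N(t).$ Since $m'$ is bounded, $\tilde{f}$ is Lipschitz and
\begin{equation}\label{volterra}
|\tilde{f}'(t)|\leq C_{0}\Big(1+\int_{t}^{T}|f'(s)|\ ds\Big)
\end{equation}
almost everywhere, where $C_{0}$ is a constant of type $C_{*}.$ Consider
\begin{equation}\nonumber
\mathcal{F}=\big\{f\text{ Lipschitz}:\ f_{-}\leq f\leq f_{+},\quad
|f'(t)|\leq C_{0}e^{C_{0}(T-t)}\text{ a.e.}\big\}.
\end{equation}
This is a nonempty compact convex subset of $C([0,T]).$ By \eqref{volterra}, the map
$f\mapsto\tilde{f}$ takes $\mathcal{F}$ to itself, and by \eqref{stability} it is continuous.
Schauder's theorem provides a fixed point $f.$ It satisfies \eqref{clearing} with $q=q(f),$ and
$r=\rho-f'/f$ is bounded.

For (i) we take $q_{0}=q_{1}=m(T),$ which exceeds $\Delta$ because $m_{*}>0.$ For (ii) we take
$q_{0}=I(w_{+})$ and $q_{1}=I(w_{-}).$ Then $q(f)=D_{f}(T,1),$ so $f(T)=1.$

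For (iii) we may assume $\Delta>0,$ since otherwise (ii) applies. We take $q_{1}=I(w_{-}),$ and it
suffices to find $q_{0}$ for which the fixed point has $D_{f}(T,1)\geq q_{0}.$ Suppose there is no
such $q_{0}.$ Then $q(f)=q_{0}$ for every $q_{0}\in(\Delta,q_{1}],$ and we let $q_{0}$ decrease to
$\Delta.$ By \eqref{fBounds}, $f$ is bounded below and $f(T)$ is bounded above, independently of
$q_{0}.$ Hence $p$ is comparable to $f,$ and thus to $u'(q_{0}-\Delta+m(t)-m_{*}),$ uniformly in
$q_{0}.$ Condition \eqref{star} and monotone convergence give
\begin{equation}\nonumber
P:=p(0)+\int_{0}^{T}p\ dt\longrightarrow\infty.
\end{equation}

We show that the households escape to infinity. For any $\alpha>0,$ the inequality
$I(fw_{-})>\alpha$ forces $f<u'(\alpha)/w_{-}.$ Thus $pI(fw_{-})\leq\alpha p+c_{\alpha}$ with
$c_{\alpha}$ independent of $q_{0},$ and the quantity $S$ in \eqref{support} is $o(P).$ Let
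$Y=\int_{0}^{T}pZ_{t}\,dt.$ Letting $\ep\rightarrow0$ in \eqref{XEq}, we have for each $R$
\begin{equation}\label{escape}
\int_{|x|\leq R}G(T)\leq\mathbb{P}\big(|p(0)A_{0}+Y|\leq R+S+1\big).
\end{equation}
Put $\theta_{0}=z_{\min}/(2z_{\min}+2A).$ If $p(0)\leq\theta_{0}P,$ then
$p(0)A_{0}+Y\geq z_{\min}P/2,$ and the probability in \eqref{escape} is zero once $P$ is large. If
$p(0)>\theta_{0}P,$ we use the fact that $Y$ depends only on $Z_{0}$ and $\beta.$ Integrating
first in $A_{0}$ bounds the probability by
\begin{equation}\nonumber
2|J|\,\|g_{0}\|_{\infty}\frac{R+S+1}{\theta_{0}P}.
\end{equation}
So the left-hand side of \eqref{escape} tends to zero for every $R.$ It follows that
$D_{f}(T,1)=\int I(w_{T})G(T)\rightarrow I(w_{\infty})>\Delta.$ This contradicts
$D_{f}(T,1)<q_{0}.$
\end{proof}

For the data of \cite{ambrose}, the conditions of Theorem \ref{main} cannot be weakened.

\begin{theorem}\label{sharp}
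Fix $T,$ $g_{0},$ and $w_{\infty}>0.$ The following are equivalent.
\begin{enumerate}
\item[(a)] The relaxed problem with terminal datum $y_{T}+w_{\infty}$ has a solution for every
$y_{T}\in C_{c}^{\infty}(\Omega)$ with $y_{T}+w_{\infty}>0.$
\item[(b)] Either $\Delta=0,$ or $I(w_{\infty})>\Delta$ and \eqref{star} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
That (b) implies (a) is contained in Theorem \ref{main}. Assume (a). The choice $y_{T}=0$ gives
$q=I(w_{\infty}),$ so $I(w_{\infty})>\Delta.$ Suppose that $\Delta>0$ and that \eqref{star} fails.
Choose $\bar{w}>w_{\infty}$ with $I(\bar{w})<\Delta.$ Choose $y_{T}$ so that
$w_{\infty}\leq w_{T}\leq\bar{w},$ with $w_{T}=\bar{w}$ for $|a|\leq R.$ Any solution has
$\Delta<q\leq I(w_{\infty}),$ so by \eqref{fBounds}
\begin{equation}\nonumber
\frac{u'(I(w_{\infty})+z_{\max})}{\bar{w}}\leq f(t)\leq\frac{u'(m(t)-m_{*})}{w_{\infty}}.
\end{equation}
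Since \eqref{star} fails, $p(0),$ $\int_{0}^{T}p\,dt,$ and $S$ are bounded independently of $R.$ By
\eqref{support}, for large $R$ the support of $G(T)$ lies in $|x|\leq R.$ Then
$q=I(\bar{w})<\Delta,$ a contradiction.
\end{proof}

\begin{remark}
If $\mu\leq0,$ then $\Delta=0$ for every $T.$ If $u'(c)\geq c_{0}c^{-1/2}$ for small $c,$ with
$c_{0}>0,$ then \eqref{star} holds whenever $\Delta>0.$ Indeed, a minimum point $t_{*}$ of $m$ is
then either $0$ or an interior point, and at an interior point
$m(t)-m_{*}=O((t-t_{*})^{2}).$ For such utilities (b) reduces to $I(w_{\infty})>\Delta.$
\end{remark}

\section{Regularity}\label{regularity}

Let $\Lambda^{+}=\sup\max(\partial_{a}w_{T},0)$ and
\begin{equation}\nonumber
\tau(t)=\max_{w_{-}\leq k\leq w_{+}}\partial_{k}B
=\max_{w_{-}\leq k\leq w_{+}}p(t)f(t)\,|I'(f(t)k)|.
\end{equation}

\begin{theorem}\label{smooth}
Let $g_{0}$ and $w_{T}$ be smooth, with all derivatives bounded, and suppose that
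\begin{equation}\label{noShock}
\Lambda^{+}\int_{0}^{T}\tau\ dt<1.
\end{equation}
Then the solution for $f$ has bounded spatial derivatives of all orders. If $\mathcal{Q}$ is
constant, then $r,$ $w,$ and $g$ are $C^{\infty}$ in all variables. In particular, if $w_{T}$ is
nonincreasing in $a,$ then every solution of the relaxed or original problem is smooth, for every
$T.$
\end{theorem}

\begin{proof}
Let $y(t)=\Lambda^{+}/(1-\Lambda^{+}\int_{t}^{T}\tau\,ds),$ so that $y'=-\tau y^{2}.$ Comparing
$y$ with the solution of \eqref{riccati} gives
\begin{equation}\label{upper}
-\Lambda\leq\partial_{x}W^{\ep}\leq y(t).
\end{equation}
We bound the remaining derivatives uniformly in $\ep$ by induction on their order $n.$ If $i+l=n,$
then $\varphi=\partial_{x}^{i}\partial_{z}^{l}W^{\ep}$ satisfies
\begin{equation}\nonumber
\partial_{t}\varphi+L_{\ep}\varphi+l\sigma\sigma'\partial_{z}\varphi+B\,\partial_{x}\varphi=h.
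\end{equation}
Here $h$ is affine in the derivatives of order $n,$ with coefficients controlled by
$\partial_{x}W^{\ep}$ and by derivatives of order less than $n.$ The maximum principle and
Gronwall's inequality bound all derivatives of order $n.$ Hence $W$ has bounded spatial
derivatives. Equation \eqref{GEq} then has a spatially smooth, nonnegative, compactly supported
solution, and this is $G$ by uniqueness.

If $\mathcal{Q}$ is constant, we differentiate \eqref{clearing}, using \eqref{ito} with $\ep=0,$
to find
\begin{equation}\nonumber
r=\rho+\frac{m'-\frac12\int I''(w)\sigma^{2}(\partial_{z}w)^{2}g}{\int|I'(w)|\,w\,g}.
\end{equation}
This is a form of the formula for the interest rate in \cite{ambrose}. If $f\in C^{j},$ then the
equations show that $W,$ $G,$ and their spatial derivatives are $C^{j+1}$ in time. The formula
then gives $r\in C^{j},$ so that $f\in C^{j+1}.$ Induction from $j=0$ completes the proof.
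\end{proof}

Without concavity, strong solutions need not exist on long horizons.

\begin{proposition}\label{shocks}
Let $z_{b}$ be an endpoint of $J,$ and suppose that $\partial_{a}w_{T}(a_{0},z_{b})>0$ for some
$a_{0}.$ If $W$ is $C^{1}$ in $(t,x)$ and $C^{2}$ in $z$ on $[0,T]\times\Omega,$ then
\begin{equation}\label{necessary}
\partial_{a}w_{T}(a_{0},z_{b})\int_{0}^{T}\partial_{k}B\big(t,z_{b},w_{T}(a_{0},z_{b})\big)\ dt\leq1.
\end{equation}
If $\mu\leq0$ or if $u(c)=\log c,$ the relaxed problem with terminal datum $w_{T}$ therefore has
no such solution once $T$ is large.
\end{proposition}

\begin{proof}
At $z=z_{b}$ we have $LW=0,$ so $W$ is constant along the characteristics
\begin{equation}\nonumber
x(t;a)=a-\int_{t}^{T}B\big(s,z_{b},w_{T}(a,z_{b})\big)\ ds.
\end{equation}
These cannot cross when $W$ is $C^{1}.$ Hence $\partial_{a}x(0;a_{0})\geq0,$ which is
\eqref{necessary}. If $\mu\leq0,$ then $I(w_{+})\leq\bar{c}_{q}\leq I(w_{-})+z_{\max}.$ By
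\eqref{fBounds}, $\partial_{k}B$ then has a positive lower bound independent of $T.$ If
$u(c)=\log c,$ then $\partial_{k}B=e^{\rho(T-t)}/k^{2}.$ In both cases \eqref{necessary} fails for
large $T.$
\end{proof}

For the data of \cite{ambrose}, the hypothesis on $w_{T}$ holds whenever $y_{T}$ is not
identically zero on $\partial\Omega.$ The main theorem of \cite{ambrose} thus cannot be extended
to all $T$ within its own class of solutions.

\section{Uniqueness}\label{uniqueness}

We prove uniqueness in two regimes. The first allows any horizon, and it allows shocks. The second
identifies our solutions with those of \cite{ambrose} when $T$ is small.

\begin{theorem}\label{unique}
\emph{(i)} Fix $T,$ $w_{\pm},$ $\Lambda,$ and $d>0.$ There is $\eta>0,$ depending only on these
and on $u,\sigma,\mu,\rho,J,$ such that the following holds whenever $V\Gamma\leq\eta.$ There is
exactly one solution with $\mathcal{Q}\equiv0$ whose terminal datum is a multiple of $w_{T}.$ If
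$I(w_{+})\geq\Delta+d,$ then the relaxed problem with terminal datum $w_{T}$ also has exactly one
solution.

\emph{(ii)} For any $g_{0}$ and $w_{T},$ the relaxed problem with terminal datum $w_{T}$ has
exactly one solution when $T$ is sufficiently small.
\end{theorem}

\begin{proof}
For small $T$ we have $\Delta\leq T\sup|\mu|\leq I(w_{+})/2.$ Existence thus follows in all cases
from Theorem \ref{main}. By \eqref{fBounds}, all the solutions in question satisfy
$f_{-}\leq f\leq f_{+},$ where $f_{\pm}$ depend only on $u,$ $J,$ $w_{\pm},$ and $d.$ Take two
solutions, and write $D_{i}=D_{f_{i}}$ and $\delta=\|f_{1}-f_{2}\|_{\infty}.$ Let $q_{1}$ and
$q_{2}$ be their constants in \eqref{clearing}. Fix $t,$ and put $\theta=f_{2}(t).$ Since
$\partial_{\theta}D_{1}\leq-1/C,$
\begin{multline}\label{difference}
|f_{1}(t)-f_{2}(t)|\leq C|D_{1}(t,f_{1}(t))-D_{1}(t,\theta)|\\
=C\big|(q_{1}-q_{2})-(D_{1}(t,\theta)-D_{2}(t,\theta))\big|.
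\end{multline}
Either $q_{1}=q_{2}=m(T),$ or $q_{i}=D_{i}(T,1).$ In both cases \eqref{stability} gives
$\delta\leq CV\Gamma\delta.$ For small $\eta$ this forces $\delta=0,$ and (i) follows from Theorem
\ref{givenRate}.

For (ii), let $T\leq1.$ The derivation of \eqref{volterra} applies with $\tilde{f}=f=f_{i},$ so
Gronwall's inequality gives $|f_{i}'|\leq C_{*}.$ In particular $|\theta-1|\leq C_{*}T.$ For small
$T,$ the bound \eqref{upper}, which does not require smooth data, gives
$|\partial_{x}W_{i}^{\ep}|\leq C_{*}.$ Then \eqref{shift} gives
$|W_{1}^{\ep}-W_{2}^{\ep}|\leq C_{*}\delta.$ Solving \eqref{XEq} for $i=1,2$ with the same initial
variables and Brownian motions, we get $|X^{1}_{T}-X^{2}_{T}|\leq C_{*}\delta.$

The processes $M^{i}_{t}=W_{i}^{\ep}(t,X^{i}_{t},Z_{t})$ are martingales. We have
$|M^{1}_{T}-M^{2}_{T}|\leq C_{*}\delta,$ and \eqref{b4} with $\Phi(k)=k^{2}$ gives
$\E(M^{i}_{T}-M^{i}_{t})^{2}\leq C_{*}T.$ Write
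\begin{gather*}
I(\theta M^{1}_{t})-I(\theta M^{2}_{t})=\alpha_{t}(M^{1}_{t}-M^{2}_{t}),\\
\alpha_{t}=\theta\int_{0}^{1}I'\big(\theta(sM^{1}_{t}+(1-s)M^{2}_{t})\big)\ ds,
\end{gather*}
and define $\alpha_{T}$ in the same way with $1$ in place of $\theta.$ Then
$\E|\alpha_{T}-\alpha_{t}|\leq C_{*}\sqrt{T}.$ The quantity in the last absolute value of
\eqref{difference} is the limit as $\ep\rightarrow0$ of
\begin{equation}\nonumber
\E\big[\alpha_{T}(M^{1}_{T}-M^{2}_{T})-\alpha_{t}(M^{1}_{t}-M^{2}_{t})\big]
=\E\big[(\alpha_{T}-\alpha_{t})(M^{1}_{T}-M^{2}_{T})\big].
\end{equation}
Hence $\delta\leq C_{*}\sqrt{T}\,\delta,$ and $\delta=0$ for small $T.$
\end{proof}

The number $\Gamma$ can be arbitrarily small, because $1/(1+|a|)$ is not integrable. Part (i)
therefore covers terminal data of any size, provided that initial wealth is dispersed enough.
Moreover $\eta$ does not depend on $\Lambda^{+},$ so part (i) includes data for which
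\eqref{necessary} fails.

When wealth is concentrated, uniqueness can fail for every utility function, even among smooth
solutions of the original problem. For nonuniqueness in other mean field games, see \cite{BF}.

\begin{proposition}\label{nonunique}
Suppose that $\sigma>0$ in the interior of $J.$ For any $T>0,$ $w_{\infty}>0,$ and
$n\in\mathbb{N},$ there are $g_{0},y_{T}\in C_{c}^{\infty}(\Omega)$ such that the original problem
with terminal datum $y_{T}+w_{\infty}$ has at least $n$ smooth solutions.
\end{proposition}

\begin{proof}
Fix a smooth density for $Z_{0},$ supported in a compact subset $J_{0}$ of the interior of $J.$
Call a smooth function $h>0$ on $J$ \emph{balanced} if $\E I(h(Z_{T}))=m(T).$ For such $h,$ let
$\partial_{t}W_{h}+LW_{h}=0$ with $W_{h}(T)=h,$ and define $f_{h}$ by
\begin{equation}\label{balanced}
\E I\big(f_{h}(t)W_{h}(t,Z_{t})\big)=m(t).
\end{equation}
Then $f_{h}$ is smooth and $f_{h}(T)=1.$

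We claim that $f_{h}(0)$ can be arbitrarily small. Let $\chi\geq0$ be smooth, not identically zero,
and zero on some open subinterval of $J.$ Starting from any interior point, $Z_{T}$ lies in any
given open subinterval with positive probability, by the support theorem \cite{SV}. In particular
$\mathbb{P}(\chi(Z_{T})=0)>0,$ so for each $K>0$ there is $\alpha>0$ such that $h=\alpha+K\chi$ is
balanced. Also $W_{h}(0,\cdot)\geq cK$ on $J_{0},$ with $c>0$ independent of $K.$ By
\eqref{balanced}, $f_{h}(0)\leq u'(m(0))/(cK),$ which proves the claim.

We can thus choose balanced $h_{1},\ldots,h_{n}$ for which the numbers
$p_{j}=e^{\rho T}f_{h_{j}}(0)$ are distinct. Let $\psi(\xi,z)>0$ be smooth, equal to $w_{\infty}$
for large $|\xi|,$ and equal to $h_{j}(z)$ for $\xi$ in a neighborhood of $\pm p_{j}.$ Set
$w_{T}(a,z)=\psi(a/R,z).$ Let $g_{0}$ be smooth and even in $a,$ supported in $R\leq|a|\leq R+1,$
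with the chosen $z$-marginal. Then $\mathcal{C}(0)=0.$

Consider the solution for $f=f_{h_{j}}.$ The bounds on $B$ and $\partial_{k}B$ do not depend on
$R,$ and $\Lambda^{+}=O(1/R).$ So \eqref{noShock} holds for large $R,$ and $W$ is smooth. By
\eqref{XEq}, $|x|=p_{j}R+O(1)$ on the support of $G.$ The Feynman--Kac formula expresses
$W(t,x,z)$ as the expectation of $w_{T}(X_{T},Z_{T})$ along a process which starts at $(x,z)$ at
time $t$ and has $X_{T}=x+O(1).$ For large $R$ it follows that $W=W_{h_{j}}$ on the support of $G.$
Now \eqref{balanced} says that $\mathcal{Q}\equiv0.$ We have found $n$ solutions with distinct
interest rates, and they are smooth by Theorem \ref{smooth}.
\end{proof}

\section{Discussion}\label{discussion}

It is shown in \cite{ambrose} that the original problem may have no solution when the terminal
datum is prescribed. Theorem \ref{main}(i) shows that a single scalar is all that must be
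adjusted, on any horizon: the profile $w_{T}$ is arbitrary, and only its level $\lambda$ is
determined by market clearing. In the relaxed problem the level is prescribed, and the possible
obstruction is growth of mean income. Aggregate consumption must differ from mean income by a
constant while remaining positive, and Theorem \ref{sharp} says exactly when this can be arranged
for all $y_{T}.$

As in \cite{ambrose}, we have taken $a\in\mathbb{R},$ with $w_{T}$ between two positive constants.
Our densities have compact support by \eqref{support}, so households respect any borrowing limit
placed beyond that support. We have not treated a binding limit, for which the examples of
\cite{ndiaye} show that there are further obstructions.

Two questions remain open within our setting. After shocks form we know that $r$ is bounded, but
not that it is continuous. Also, the constant $\eta$ in Theorem \ref{unique} depends on $T,$ and we
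do not know whether it can be chosen independently of $T$ when $\rho>0.$

\end{document}
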